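\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Kh{\mathrm{Kh}}
\newcommand\rKh{\widetilde{\mathrm{Kh}}{}}
\newcommand\rank{\operatorname{rank}}
\newcommand\eps{\varepsilon}
\newcommand\vt{\vartheta}

\title{Torsion in Khovanov homology of unbalanced knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
ABSTRACT. \baselineskip=10pt
We study Shumakovitch's conjecture, that every nontrivial knot has $\Z_2$-torsion in Khovanov homology, with no assumption on the diagram. We construct an operator of bidegree $(2,2)$ on the rational Khovanov complex. Its commutator with Sano's operator is the base point action multiplied by the quantum grading. Taking traces, we prove that a knot without $\Z_2$-torsion is balanced: the mean quantum grading vanishes on each of certain blocks of its homology. In particular, the conjecture holds for every knot whose Khovanov homology has nonzero mean quantum grading. For balanced knots it remains open.
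\end{quotation}
\tableofcontents

\section{Introduction}

M.~Khovanov \cite{Kh1} lifted the Jones polynomial to bigraded abelian groups $\Kh^{i,j}(K)$. The polynomial does not see their torsion, and the first question about this torsion is whether it is always present. A.~Shumakovitch conjectured that the Khovanov homology of every nontrivial knot contains an element of order $2$, and he proved this for alternating knots \cite{Sh}.

M.~Asaeda, M.~Pabiniak, J.~Przytycki and R.~Sazdanovi\'c \cite{AP,PPS,PS} found $\Z_2$-torsion near the extreme gradings of semi-adequate diagrams whose state graph has a cycle of length at least $3$. Non-fibered positive knots were treated in \cite{KMMS}, and Z.~Cheng \cite{Ch} recently completed the semi-adequate case. O.~Gujral and J.~Wang \cite{GW} proved the conjecture for knots whose reduced Khovanov rank can be lowered by a proper rational tangle replacement, which include knots of unknotting number one. Each of these arguments needs a special diagram or a simpler knot nearby.

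In this paper we prove a criterion that needs neither. For an arbitrary knot $K$,
\begin{equation}\label{mean}
\sum_{i,j} j\cdot\rank \Kh^{i,j}(K)\neq 0
\quad\Longrightarrow\quad \Kh(K;\Z)\text{ contains }\Z_2 .
\end{equation}
More precisely, the reduced homology falls into blocks, each contained in one parity of the homological grading, and $\Z_2$-torsion appears as soon as one block has nonzero mean quantum grading (Theorem \ref{torsion}). For instance, the conjecture holds for all knots whose reduced rational homology lies in quantum gradings of one sign. It follows that it holds for closed $N$-braids with $n_+\geq 3n_-+N-1$, where $n_\pm$ count positive and negative crossings, and for all but finitely many $p$-strand cables of any given knot, for each $p\geq2$.

The source of \eqref{mean} is a new identity in Khovanov homology. Let $X$ be the base point action, of bidegree $(0,-2)$. Let $E$ be the operator of bidegree $(-2,-4)$ constructed by T.~Sano \cite{Sa}, following E.~Gorsky, M.~Hogancamp and A.~Mellit \cite{GHM}. We construct an operator $L$ of bidegree $(2,2)$ and prove, for every knot, that
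\begin{equation}\label{identity}
EL-LE=2(j-1)X\qquad\text{on } \Kh^{i,j}(K;\Q).
\end{equation}
If there is no $\Z_2$-torsion, then $\Kh(K;\Q)$ is free over $\Q[X]/(X^2)$, and the trace of \eqref{identity} gives \eqref{mean}. The identity also has consequences unrelated to torsion. If the Rasmussen invariant $s$ of $K$ is nonzero, then $\Kh^{2,s+3}(K;\Q)$ or $\Kh^{-2,s-3}(K;\Q)$ is nonzero.

We do not prove the conjecture in full, and we treat only knots. Our criterion also does not contain the theorems of \cite{Ch} and \cite{GW}: it says nothing about the figure-eight knot, all of whose blocks have mean zero.

The operator $L$ is a sum over the $2$-dimensional faces of the cube of resolutions. Operators of this shape and bidegree occur in Z.~Szab\'o's spectral sequence over $\Z_2$ \cite{Sz} and in its lift to odd Khovanov homology \cite{Be}. Our formula, for even homology in characteristic zero, was suggested by the correspondence between Batalin--Vilkovisky operators and two-dimensional field theories \cite{Ge}. It is not one of the Witt algebra operators of \cite{KR}, which preserve the homological grading. None of these works is used in the proofs.

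Section \ref{Background} fixes notation and states the results we quote. In Section \ref{MainSection} we prove Main Lemma \ref{ML} and construct $L$. In Section \ref{Adding} we add $L$ to the differential and derive \eqref{identity} and \eqref{mean}. Section \ref{Braids} contains the applications to braids and cables, and Section \ref{Conj} lists conjectures.

\section{Background}\label{Background}

Throughout, $D\subset S^2$ is a diagram of an oriented knot $K$ with $n=n_++n_-\geq1$ crossings. We say that $K$ has $\Z_2$-torsion if $\Kh(K;\Z)$ contains an element of order $2$.

\subsection{States, sites and the checkerboard orientation}

A \emph{state} $u$ assigns $0$ or $1$ to every crossing, and $|u|$ is the number of $1$'s. Smoothing the crossings accordingly gives the \emph{circles} of $u$. The oriented smoothing is $0$ at a positive crossing and $1$ at a negative one. We write $u^c$ for the state obtained by changing $u$ at $c$.

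On each edge of $D$ mark two points, one near each extremity, and call them \emph{ends}. Every crossing is thus surrounded by four ends.

\begin{defn}
A \emph{site} is a crossing or an end. In a given state a crossing is replaced by two short arcs, whose midpoints are its two \emph{feet}. An end has one foot, namely itself.
\end{defn}

Color the regions of $D$ in checkerboard fashion and orient every edge as the boundary of a black region. This is the \emph{checkerboard orientation}. Put $\eta(p)=1$ if at the end $p$ the edge points toward the adjacent crossing, and $\eta(p)=-1$ otherwise. Opposite ends at a crossing have the same $\eta$, and neighboring ends have different $\eta$. Hence the checkerboard orientation orients all circles of all states. Circles will always carry this orientation.

\subsection{The Khovanov complex}

Let $\A=\Q[x]/(x^2)$, with $\deg 1=1$ and $\deg x=-1$. Its multiplication is $m$, and its comultiplication is given by $\Delta(1)=1\otimes x+x\otimes1$ and $\Delta(x)=x\otimes x$. Let $V_u$ be the tensor product of one copy of $\A$ for each circle of $u$, and put $V=\bigoplus_u V_u$. A subscript on an operator of $\A$ indicates the circle on which it acts.

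Each site $a$ gives an operator $S_a$ on $V$. For a crossing $c$, the operator $S_c$ sends every $V_u$ to $V_{u^c}$ by $m$ or $\Delta$; it changes $0$ to $1$ and also $1$ to $0$. For an end $p$, the operator $S_p=x_p$ multiplies the label of the circle through $p$ by $x$. All the $S_a$ commute. If $p,p'$ are opposite ends at $c$, then
\begin{equation}\label{square}
S_c^2=x_p+x_{p'},\qquad x_pS_c=S_cx_{p'}.
\end{equation}
The pairing $\langle1,x\rangle=1$, $\langle1,1\rangle=\langle x,x\rangle=0$ induces a nondegenerate symmetric form on $V$, in which different states are orthogonal. Every $S_a$ is self-adjoint.

Let $\Lambda$ be the exterior algebra on the set of crossings, and let $c^+$ and $c^-$ be exterior multiplication and contraction by $c$. The Khovanov complex is
\[
C=\bigoplus_u V_u\otimes\bigwedge_{u(c)=1}c\ \subset\ V\otimes\Lambda,\qquad d=\sum_c d_c,\qquad d_c=S_c\,c^+ ,
\]
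with gradings $i=|u|-n_-$ and $j=\deg+|u|+n_+-2n_-$. Its homology is $\Kh(K;\Q)$. We write $q$ for the operator that multiplies a homogeneous element by $j$.

Operators on $V$ are even, the $c^\pm$ are odd, and $[\ ,\ ]$ is the graded commutator. We write $\simeq$ for chain homotopy with respect to $d$. On $C$, the operators $\pi_c=c^+c^-$ and $\bar\pi_c=c^-c^+$ project to the states with $u(c)=1$ and $u(c)=0$, respectively. The operator
\[
\chi_c=S_c\,c^-
\]
has bidegree $(-1,-2)$ and satisfies $[d,\chi_c]=x_p+x_{p'}$. It is the dot-sliding homotopy of \cite{HN,BS}.

\subsection{Torsion and the base point action}

Fix an end $p_0$ at which the checkerboard orientation agrees with the orientation of $K$, and put $X=x_{p_0}$. This makes $C$ a complex of $\A$-modules. The reduced homology $\rKh(K;\Q)$ is the homology of $C/XC$, with $j$ lowered by $1$. We quote three results.

\begin{theorem}\label{quoted}\
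\begin{enumerate}
\item \cite[Corollary 3.2.C]{Sh} $\dim \Kh(K;\Z_2)=2\dim\rKh(K;\Z_2)$.
\item \cite{Kh2}, building on \cite{Lee,Ra}. As a bigraded complex of $\A$-modules, $C$ is homotopy equivalent to the direct sum of one copy of $\A$, generated in bidegree $(0,s(K)+1)$, and of shifted two-term complexes $\A\xrightarrow{x^k}\A$ with $k\geq1$. Here $s(K)$ is the Rasmussen invariant.
\item \cite{KM} If $\dim\rKh(K;\Q)=1$, then $K$ is trivial.
\end{enumerate}
\end{theorem}

The following consequence is known; compare \cite[Proposition 9.3]{KWZ} and \cite{GW}.

\begin{prop}\label{free}
If $K$ has no $\Z_2$-torsion, then $\Kh(K;\Q)$ is a free $\A$-module. It has a homogeneous basis with $\dim\rKh^{i,j}(K;\Q)$ elements in bidegree $(i,j+1)$.
\end{prop}

\begin{proof}
By universal coefficients and Theorem \ref{quoted}(1),
\[
\dim\Kh(K;\Q)=\dim\Kh(K;\Z_2)=2\dim\rKh(K;\Z_2)\geq2\dim\rKh(K;\Q).
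\]
By Theorem \ref{quoted}(2), the difference $2\dim\rKh(K;\Q)-\dim\Kh(K;\Q)$ is twice the number of summands with $k=1$. So there are none, and all other summands have zero differential.
\end{proof}

\section{The Main Lemma and the operator $L$}\label{MainSection}

Define operators $\nu$ and $\vt$ on $\A$ by
\[
\nu(1)=0,\quad \nu(x)=1,\qquad\qquad \vt(1)=-1,\quad\vt(x)=x .
\]
The operator $\nu$ is self-adjoint, and $\vt=-\deg$. Evaluation on $1$ and $x$ gives
\begin{equation}\label{basic}
[x,\nu]=\vt,\quad x\vt=-\vt x,\quad [x,[x,\vt]]=0,\quad m\vt_1\Delta=0,\quad m(\nu_1-\nu_2)\Delta=0 .
\end{equation}

Let $\gamma$ be a circle of a state, made of $N_\gamma$ edges. Give each of these edges length $1/N_\gamma$ between its two ends, and give the rest of $\gamma$ length zero. For distinct feet $f,g$ on $\gamma$ put
\[
\sigma(f,g)=(\text{length of the oriented arc from $f$ to $g$})-\tfrac12 .
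\]
Then $\sigma(g,f)=-\sigma(f,g)$. For three distinct feet on $\gamma$,
\begin{equation}\label{euler}
\sigma(f,g)+\sigma(g,h)+\sigma(h,f)=
\begin{cases}-\frac12,&\text{if the cyclic order is } f,g,h;\\ \phantom{-}\frac12,&\text{otherwise.}\end{cases}
\end{equation}

\begin{defn}\label{defB}
Let $a,b$ be distinct sites.
\begin{enumerate}
\item If a circle $\gamma$ carries feet of both sites, let $\sigma_\gamma(a,b)$ be the mean of $\sigma(f,g)$ over the feet $f$ of $a$ and $g$ of $b$ that lie on $\gamma$. Otherwise put $\sigma_\gamma(a,b)=0$. Let $G^{ab}$ act on each $V_u$ by $\sum_\gamma\sigma_\gamma(a,b)\,\nu_\gamma$.
\item A state $u$ is \emph{parallel} for two crossings $a,b$ if it has two circles, each carrying one foot of $a$ and one foot of $b$. The state $u^{ab}$ obtained by changing both crossings is then parallel too. Let $T^{ab}\colon V_u\to V_{u^{ab}}$ move the label of each of the two circles to the circle containing the same oriented arc from $a$ to $b$, and keep all other labels. Put $T^{ab}=0$ on states that are not parallel, and also when $a$ or $b$ is an end. Let $W^{ab}=\frac12(T^{ab}-T^{ba})$.
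\item Put
\[
B(a,b)=[S_a,[S_b,G^{ab}]]+W^{ab}.
\]
\end{enumerate}
\end{defn}

Since $S_a$ and $S_b$ commute, $B(b,a)=-B(a,b)$. The operators $G^{ab}$, $W^{ab}$ and $B(a,b)$ are self-adjoint. On a parallel state, $T^{ab}$ and $T^{ba}$ differ by the transposition of the two labels. So $W^{ab}$ vanishes on the image of $\Delta$ and takes values in the kernel of $m$. In particular,
\begin{equation}\label{SW}
S_aW^{ab}=W^{ab}S_a=0 .
\end{equation}

\begin{lemma}[Main Lemma]\label{ML}
For any three distinct sites $a,b,c$,
\[
[S_a,B(b,c)]+[S_b,B(c,a)]+[S_c,B(a,b)]=0 .
\]
\end{lemma}

\begin{proof}
Call the left-hand side $\Phi$. It is antisymmetric in $a,b,c$, so we may rename the sites freely. The part of $G^{ab}$ coming from circles with no foot of $c$ commutes with $S_c$, and similarly for the other two pairs. Hence
\begin{equation}\label{Phi}
\Phi=[S_a,[S_b,[S_c,\Gamma]]]+[S_a,W^{bc}]+[S_b,W^{ca}]+[S_c,W^{ab}],
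\qquad \Gamma=\sum_\gamma\omega_\gamma\nu_\gamma .
\end{equation}
Here $\gamma$ runs over the circles carrying feet of all three sites, and $\omega_\gamma$ is the mean of \eqref{euler} over the feet $f,g,h$ of $a,b,c$ on $\gamma$. Lengths have disappeared: $\omega_\gamma$ depends only on the cyclic word in $a,b,c$ read along $\gamma$. It is zero if this word is invariant under reversal.

Fix the smoothings of all other crossings, and ignore circles with no foot of $a,b,c$. Join two circles if they carry the two feet of one of these sites. If the resulting configuration is disconnected, then $\Gamma=0$ and each $W$ commutes with the operator of the third site, so $\Phi=0$. If it is connected, some state puts all the feet on one circle. Consider the cyclic word of that circle.

Suppose that the two feet of a crossing, say $c$, are consecutive in the word. For all smoothings of $a$ and $b$, one smoothing of $c$ turns the arc between these feet into a separate circle. In both directions $S_c$ has the form $x_p\otimes\varphi+1\otimes\varphi'$, where $p$ is a point at the place of $c$, and $\varphi,\varphi'$ only create or absorb the label of the separate circle. Moreover $W^{bc}=W^{ca}=0$, and neither $\Gamma$ nor $W^{ab}$ involves the separate circle. So $\Phi=\Phi'\otimes\varphi$, where $\Phi'$ is the expression \eqref{Phi} with the point $p$ in place of $c$.

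We may therefore assume that no two equal letters are cyclically consecutive. Up to renaming, the remaining words are
\[
abc,\qquad abac,\qquad acbab,\qquad cabcba,\qquad abcabc .
\]
The last one does not occur, because three pairwise interlaced chords cannot be drawn disjointly on the two sides of a circle in $S^2$.

\smallskip
\emph{The word $abc$.} Here $\Phi=-\frac12[x,[x,[x,\nu]]]=0$ by \eqref{basic}.

\smallskip
\emph{The word $abac$.} This word is invariant under reversal, and the other smoothing of $a$ separates $b$ from $c$. So $\Gamma=0$, and there are no $W$ terms.

\smallskip
\emph{The word $acbab$.} The site $c$ is a point on an arc from $a$ to $b$. Two of the four states have one circle, with $\omega=\frac14$. The other two are parallel, and the circle through $c$ has $\omega=\frac12$; number it $1$. In each state $[S_c,\Gamma]$ is $\omega\vt$ on the circle through $c$. Starting from a state with one circle,
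\[
\Phi=\tfrac14(\vt m\Delta+m\Delta\vt)-m\vt_1\Delta=0
\]
by \eqref{basic}, since $m\Delta=2x$. Starting from a parallel state, $T^{ab}$ is the identity and $T^{ba}$ is the transposition $\tau$. The triple commutator equals
\[
\tfrac12(\Delta m\vt_1-\Delta\vt m+\vt_1\Delta m).
\]
It sends $1,x_1,x_2,x_1x_2$ to $\frac12(x_1-x_2)$, $\frac12x_1x_2$, $-\frac12x_1x_2$, $0$. So it equals $\frac12(x_1-x_2)\tau$, which cancels $[x_1,W^{ab}]=-\frac12(x_1-x_2)\tau$.

\smallskip
\emph{The word $cabcba$.} Changing $c$ gives a state $\theta$ with two circles, whose words are $abc$ and $acb$. Number them $1$ and $2$. Up to renaming, the other states have the following words:
\[
\theta^c:\ cabcba;\qquad\quad \theta^{ab}:\ ab,\ acbc;\qquad\quad\theta^{abc}:\ ab,\ bc,\ ca .
\]
Therefore $\Gamma=-\frac12(\nu_1-\nu_2)$ on $V_\theta$, and $\Gamma=0$ on the other seven states. The only parallel states for $a,b$ are $\theta$ and $\theta^{ab}$.

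Starting from $\theta^c$, the only terms of $\Phi$ are $\pm S_aS_b\Gamma S_c$ and $-W^{ab}S_c$. The first contains the factor $m(\nu_1-\nu_2)\Delta=0$. The second vanishes because this $S_c$ is a comultiplication on the two circles of $\theta$. The states $\theta^a$ and $\theta^b$ are treated in the same way.

Starting from $\theta$, we have
\[
\Phi=S_aS_bS_c\Gamma+S_aW^{bc}+S_bW^{ca}+S_cW^{ab}.
\]
Every term kills $1$, $x_1+x_2$ and $x_1x_2$, so it remains to evaluate on $v=x_1-x_2$. Let $y_{ab},y_{bc},y_{ca}$ denote $x$ on the three circles of $\theta^{abc}$, and put $Y=y_{ab}y_{bc}+y_{bc}y_{ca}+y_{ca}y_{ab}$. Then $\Gamma v=-1$, so $S_aS_bS_c\Gamma v=-Y$. Next, $W^{ab}v=x'-x''$, where $x'$ and $x''$ denote $x$ on the circles $ab$ and $acbc$. Hence
\[
S_cW^{ab}v=y_{ab}(y_{bc}+y_{ca})-y_{bc}y_{ca}.
\]
The three cyclic permutations of this expression add up to $Y$, so $\Phi v=0$.

Finally, $\Phi$ is skew-adjoint. Its components starting from the remaining four states are, up to sign, adjoint to those just considered, so they vanish too.
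\end{proof}

\begin{defn}
With sums taken over crossings, put
\[
L=\tfrac12\sum_{a\neq b}B(a,b)\,a^+b^+,\qquad I_p=\sum_cB(c,p)\,c^+\quad(p\text{ an end}).
\]
\end{defn}

These operators preserve $C$. For crossings $a,b$ the operator $B(a,b)$ preserves $\deg$, so $L$ has bidegree $(2,2)$.

\begin{cor}\label{chain}
We have $[d,L]=0$ and $[L,x_p]=[d,I_p]$. Hence $L$ induces an $\A$-linear operator on $\Kh(K;\Q)$.
\end{cor}

\begin{proof}
The coefficient of $a^+b^+c^+$ in $[d,L]$ is the sum in the Main Lemma. The coefficient of $a^+b^+$ in $[d,I_p]-[L,x_p]$ is the same sum for the sites $a,b,p$.
\end{proof}

We also need some identities in which a crossing occurs twice or meets its own ends. For an edge $e$, let $Q_e$ act on each state by $\vt_\gamma/N_\gamma$, where $\gamma$ is the circle containing $e$. Note that $\sum_eQ_e=-\deg$.

\begin{lemma}\label{local}
Let $p,p'$ be opposite ends at a crossing $c$, let $r$ be one of the other two ends at $c$, and put $\eta=\eta(p)$.
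\begin{enumerate}
\item If an edge $e$ runs from the end $p_1$ to the end $p_2$ in the checkerboard orientation, then $B(c,p_2)-B(c,p_1)=[S_c,Q_e]$.
\item For every crossing $z\neq c$, we have $S_cB(z,c)+B(z,c)S_c=B(z,p)+B(z,p')$.
\item $B(c,p)+B(c,p')=-\frac\eta2S_c$.
\item On states whose smoothing at $c$ joins $r$ to $p'$,
\[
S_cB(c,r)+B(c,p)S_c=\tfrac\eta2(x_{p'}-x_p).
\]
On states whose smoothing at $c$ joins $r$ to $p$,
\[
B(c,r)S_c+S_cB(c,p')=\tfrac\eta2(x_p-x_{p'}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For any end $t$ we have $B(c,t)=[S_c,g_t]$, where $g_t=\sigma_\gamma(c,t)\vt_\gamma$ and $\gamma$ is the circle through $t$.

(1) If the circle containing $e$ carries a foot of $c$, then $g_{p_2}-g_{p_1}=Q_e$. Otherwise both sides vanish.

(2) By \eqref{square} and \eqref{SW}, the left-hand side is $[S_z,[x_p+x_{p'},G^{zc}]]$. The ends $p,p'$ lie next to different feet of $c$. If these feet are on different circles, then $\sigma_\gamma(z,c)$ equals $\sigma_\gamma(z,p)$ on one of them and $\sigma_\gamma(z,p')$ on the other. If they are on one circle, then $2\sigma_\gamma(z,c)=\sigma_\gamma(z,p)+\sigma_\gamma(z,p')$. In both cases $[x_p+x_{p'},G^{zc}]=[x_p,G^{zp}]+[x_{p'},G^{zp'}]$.

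(3) Let $t$ be an end at $c$, let $f$ be the foot of $c$ next to it, and let $f'$ be the other foot. Since $\sigma(f,t)=\eta(t)/2$,
\begin{equation}\label{gt}
g_t=\begin{cases}\frac{\eta(t)}2\,\vt_\gamma,&\text{if $f,f'$ lie on different circles;}\\[2pt]
\big(\frac{\eta(t)}4+\frac12\sigma(f',f)\big)\vt_\gamma,&\text{if they lie on one circle.}\end{cases}
\end{equation}
In both cases $g_p+g_{p'}$ is $\frac\eta2$ times the sum of $\vt_\gamma$ over the circles at $c$. Now use that $\vt=-\deg$ and that $S_c$ lowers $\deg$ by $1$.

(4) The second formula follows from the first by exchanging $p$ with $p'$ and taking adjoints. The left-hand side of the first is
\[
S_c^2g_r-g_pS_c^2+S_c(g_p-g_r)S_c ,
\]
and $\eta(r)=-\eta$. Suppose that the feet of $c$ lie on one circle. By \eqref{gt} we have $g_r=-g_p$, so the first two terms cancel by \eqref{basic}. The third term is $\eta\,m\vt_1\Delta=0$. The right-hand side is zero as well.

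Suppose now that $p$ lies on circle $1$ and $p',r$ lie on circle $2$. By \eqref{gt} the expression is $\frac\eta2$ times
\[
-(x_1+x_2)\vt_2-\vt_1(x_1+x_2)+\Delta\vt m .
\]
This operator sends $1,x_1,x_2,x_1x_2$ to $x_2-x_1$, $x_1x_2$, $-x_1x_2$, $0$. So it is multiplication by $x_2-x_1$.
\end{proof}

\section{Adding $L$ to the Khovanov differential}\label{Adding}

Travel once around $K$, starting at $p_0$. We pass through crossings $c_1,\dots,c_{2n}$, and each crossing appears twice in this list. Let $\eta_k$ be the value of $\eta$ at the end through which the $k$-th passage enters $c_k$. The two passages through a crossing have opposite signs. Put
\[
E=\sum_{k<l}\eta_k\eta_l\,\chi_{c_k}\chi_{c_l}.
\]
Up to conventions, this is Sano's operator \cite{Sa}. It has bidegree $(-2,-4)$ and commutes with $X$.

\begin{theorem}\label{commutator}
For every knot diagram, $E$ is a chain map and
\[
[E,L]\simeq Xq+qX .
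\]
Consequently $EL-LE=2(j-1)X$ on $\Kh^{i,j}(K;\Q)$.
\end{theorem}

\begin{proof}
We deform the differential by $L$ and slide a dot once around the knot. For $d$ the sliding homotopies add up to zero. For the deformed differential they will add up to the quantum grading.

Adjoin an odd variable $\eps$ with $\eps^2=0$, and put
\[
\tilde d=d+\eps L,\qquad \tilde x_p=x_p+\eps I_p .
\]
For a homogeneous operator $Y$ on $C$ we have $[\tilde d,Y]=[d,Y]+\eps[L,Y]$ and $[\tilde d,\eps Y]=-\eps[d,Y]$.

\smallskip
\emph{Step 1: sliding through a crossing.} Put
\[
J_c=\sum_{z\neq c}B(z,c)\,z^+c^-,\qquad \tilde\chi_c=\chi_c+\eps J_c .
\]
Let $p,p'$ be opposite ends at $c$, and let $\eta=\eta(p)$. In $[L,\chi_c]-[d,J_c]$, the terms $a^+z^+c^-$ with $a,z\neq c$ cancel by the Main Lemma. The remaining terms of the two brackets are
\[
\sum_{z\neq c}z^+\big(B(z,c)S_c\pi_c+S_cB(z,c)\bar\pi_c\big)\quad\text{and}\quad
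-\sum_{z\neq c}z^+\big(S_cB(z,c)\pi_c+B(z,c)S_c\bar\pi_c\big).
\]
By Lemma \ref{local}(2) and (3), their difference is
\[
\sum_{z\neq c}\big(B(z,p)+B(z,p')\big)z^+=I_p+I_{p'}+\tfrac\eta2d_c .
\]
So $[\tilde d,\tilde\chi_c]=\tilde x_p+\tilde x_{p'}+\frac\eta2\eps d_c$. Since $[\tilde d,\eps\pi_c]=\eps d_c$, we obtain
\begin{equation}\label{slide}
\big[\tilde d,\,-\eta\tilde\chi_c+\tfrac12\eps\pi_c\big]=-\eta(\tilde x_p+\tilde x_{p'}).
\end{equation}

\smallskip
\emph{Step 2: sliding around the knot.} Let $p_0,p_1,\dots,p_{4n}=p_0$ be the ends in the order in which $K$ meets them. Put $X_k=\pm\tilde x_{p_k}$, with the plus sign when the two orientations agree at $p_k$. The $k$-th step, from $p_{k-1}$ to $p_k$, runs along an edge or through a crossing. Define
\[
h_k=\begin{cases}-\eps Q_e,&\text{along the edge }e;\\
-\eta\tilde\chi_c+\frac12\eps\pi_c,&\text{through $c$, where }\eta=\eta(p_{k-1}).\end{cases}
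\]
At a crossing step, $X_{k-1}=\eta\tilde x_{p_{k-1}}$ and $X_k=-\eta\tilde x_{p_k}$. So Lemma \ref{local}(1) and \eqref{slide} give, for every step,
\begin{equation}\label{hk}
[\tilde d,h_k]=X_k-X_{k-1}.
\end{equation}
Setting $\eps=0$, we see that each $x_{p_k}$, taken with its sign, is homotopic to $X$. In the sum of all the $h_k$, the two occurrences of $\tilde\chi_c$ cancel. Therefore
\begin{equation}\label{holonomy}
\xi:=\sum_kh_k=\eps\Big(\deg+\sum_c\pi_c\Big)=\eps\,(q-n_++2n_-).
\end{equation}
The operator $\sum_{k<l}h_kh_l$ has the form $E+\eps E'$. By \eqref{hk} its commutator with $\tilde d$ telescopes:
\begin{equation}\label{telescope}
[d,E]+\eps\big([L,E]-[d,E']\big)=\sum_k\big(X_{k-1}h_k+h_kX_k\big)-X_0\xi-\xi X_0 .
\end{equation}

\smallskip
\emph{Step 3: the local terms.} For an edge step, $X_{k-1}h_k+h_kX_k=0$, because $x$ and $\vt$ anticommute. Consider a step through $c$ from $p$ to $p'$, and put $\eta=\eta(p)$. By \eqref{square},
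\[
X_{k-1}h_k+h_kX_k=\eps\big(-M+\tfrac\eta2(x_p-x_{p'})\pi_c\big),\qquad
M=I_p\chi_c+\chi_cI_{p'}+x_pJ_c-J_cx_{p'} .
\]
Let $r$ be the end that is joined to $p$ in the $0$-smoothing of $c$. It is joined to $p'$ in the $1$-smoothing. For $z\neq c$, the coefficient of $z^+c^-$ in $M$ is
\[
B(z,p)S_c-S_cB(z,p')+x_pB(z,c)-B(z,c)x_{p'} .
\]
It is applied to states with $u(c)=1$ and takes values in states with $u(c)=0$. On the former we may replace $p'$ by $r$, and on the latter we may replace $p$ by $r$. So the coefficient equals
\[
[B(z,r),S_c]+[x_r,B(z,c)]=-[S_z,B(c,r)],
\]
by the Main Lemma. Put $Z=B(c,r)c^-$. Then all terms $z^+c^-$ cancel in $M+[d,Z]$, and Lemma \ref{local}(4) gives
\begin{align*}
M+[d,Z]&=\big(S_cB(c,r)+B(c,p)S_c\big)\pi_c+\big(B(c,r)S_c+S_cB(c,p')\big)\bar\pi_c\\
&=\tfrac\eta2(x_p-x_{p'})(\bar\pi_c-\pi_c).
\end{align*}
On $C$ we have $(x_p-x_{p'})\pi_c=x_p-x_r$ and $(x_p-x_{p'})\bar\pi_c=x_r-x_{p'}$. Hence
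\[
X_{k-1}h_k+h_kX_k=\eps\Big([d,Z]+\tfrac\eta2(2x_p-3x_r+x_{p'})\Big).
\]
We know that $x_p\simeq\eta X$ and $x_{p'}\simeq-\eta X$. If $c$ is positive, then its $0$-smoothing is oriented, so $K$ leaves $c$ through $r$ and $x_r\simeq\eta X$. If $c$ is negative, then $K$ enters $c$ through $r$ and $x_r\simeq-\eta X$. Thus the coefficient of $\eps$ is homotopic to $-X$ at a positive crossing and to $2X$ at a negative one.

\smallskip
\emph{Step 4: conclusion.} The right-hand side of \eqref{telescope} is divisible by $\eps$, so $[d,E]=0$. Each crossing is passed twice. Comparing the coefficients of $\eps$ and using \eqref{holonomy}, we get
\[
[L,E]\simeq(-2n_++4n_-)X-X(q-n_++2n_-)-(q-n_++2n_-)X=-(Xq+qX).
\]
The last statement of the theorem follows because $X$ lowers $j$ by $2$.
\end{proof}

\begin{example}
For the standard diagram of the right-handed trefoil, the all-$0$ state is the state $\theta$ from the proof of the Main Lemma. Orient the knot along circle $1$, and let $p_0$ be the end on this circle that enters $a$. The group $\Kh^{0,3}$ is spanned by $v=x_1-x_2$. We have $\sigma_1(a,b)=-\frac16$ and $\sigma_2(a,b)=\frac16$, so
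\[
B(a,b)v=-\tfrac13(x'+x'')+(x'-x'').
\]
Also $E=-2(\chi_a\chi_b+\chi_b\chi_c+\chi_c\chi_a)$. Hence $Ev=0$ and $ELv=-4x_1x_2=4Xv$, as the theorem predicts.
\end{example}

We can now state the main result.

\begin{defn}
Consider the bidegrees $(i,j)$ with $\rKh^{i,j}(K;\Q)\neq0$. Join two of them if they differ by $\pm(2,2)$ or $\pm(2,4)$. The connected components of this graph are the \emph{blocks} of $K$. The knot is \emph{balanced} if every block $\mathcal B$ satisfies
\[
\sum_{(i,j)\in\mathcal B}j\cdot\dim\rKh^{i,j}(K;\Q)=0 .
\]
\end{defn}

\begin{theorem}\label{torsion}
Every knot that is not balanced has $\Z_2$-torsion in Khovanov homology. In particular, $K$ has $\Z_2$-torsion if either of the sums
\[
\sum_{i\text{ even}}\ \sum_j j\cdot\rank\Kh^{i,j}(K),\qquad\quad\sum_{i\text{ odd}}\ \sum_j j\cdot\rank\Kh^{i,j}(K)
\]
is nonzero.
\end{theorem}

\begin{proof}
Suppose that $K$ has no $\Z_2$-torsion, and choose an $\A$-basis of $\Kh(K;\Q)$ as in Proposition \ref{free}. Say that a basis element in bidegree $(i,j+1)$ has \emph{type} $(i,j)$, and let $w$ be such an element. Then $Lw$ is an $\A$-linear combination of basis elements of types $(i+2,j+2)$ and $(i+2,j+4)$. Likewise, $Ew$ involves only the types $(i-2,j-4)$ and $(i-2,j-2)$.

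So for each block $\mathcal B$, the basis elements with types in $\mathcal B$ span a free $\A$-module preserved by $E$ and $L$. Both operators are $\A$-linear and $\A$ is commutative. Hence $[E,L]$ has trace zero over $\A$ on this module. By Theorem \ref{commutator}, $[E,L]w=2jXw$. The trace is therefore
\[
2x\sum_{(i,j)\in\mathcal B}j\cdot\dim\rKh^{i,j}(K;\Q),
\]
and $K$ is balanced.

A block lies in one parity of $i$, and the pair $w,Xw$ contributes $2j$ to the corresponding sum in the statement. So both sums vanish.
\end{proof}

\begin{cor}\label{onesign}
If $K$ is nontrivial and $\rKh(K;\Q)$ is supported in $j\geq0$, or in $j\leq0$, then $K$ has $\Z_2$-torsion.
\end{cor}

\begin{proof}
Otherwise $K$ is balanced, so $\rKh(K;\Q)$ is supported in $j=0$. Each two-term summand in Theorem \ref{quoted}(2) contributes two reduced generators with different quantum gradings. So there are no such summands, and $K$ is trivial by Theorem \ref{quoted}(3).
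\end{proof}

The next corollary makes no assumption about torsion.

\begin{cor}
If $s=s(K)\neq0$, then $\Kh^{2,s+3}(K;\Q)\neq0$ or $\Kh^{-2,s-3}(K;\Q)\neq0$.
\end{cor}

\begin{proof}
By Theorem \ref{quoted}(2) there is a class $v\in\Kh^{0,s+1}(K;\Q)$ with $Xv\neq0$. Then $[E,L]v=2sXv\neq0$, so $Lv\neq0$ or $Ev\neq0$.
\end{proof}

\section{Mostly positive braids and cables}\label{Braids}

The hypothesis of Corollary \ref{onesign} can often be checked by counting crossings. The negative crossings may be placed anywhere, so no adequacy is required. We state the results for positive crossings; the mirror statements hold as well.

\begin{prop}\label{count}
Let $D$ be a diagram of a nontrivial knot $K$. Let $k_0$ be the number of circles in its all-$0$ state, and let $O$ be the number of its Seifert circles. If
\[
n_+\geq2n_-+k_0-1,
\]
then $K$ has $\Z_2$-torsion. This inequality holds whenever $n_+\geq3n_-+O-1$.
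\end{prop}

\begin{proof}
A state $u$ has at most $k_0+|u|$ circles. So every generator of the reduced complex satisfies
\begin{equation}\label{jmin}
j\geq n_+-2n_--k_0+1\geq0,
\end{equation}
and Corollary \ref{onesign} applies. The Seifert state differs from the all-$0$ state at $n_-$ crossings, so $k_0\leq O+n_-$.
\end{proof}

\begin{cor}\
\begin{enumerate}
\item A nontrivial knot that is the closure of an $N$-braid with $n_+\geq3n_-+N-1$ has $\Z_2$-torsion.
\item Let $K$ be any knot, and let a disk meet $K$ transversely in $N\geq2$ points, all with the same sign. Let $K_k$ be obtained from $K$ by $k$ full twists along the disk. Then $K_k$ has $\Z_2$-torsion for all but finitely many $k\in\Z$.
\item For every knot and every $p\geq2$, all but finitely many of its $p$-strand cable knots have $\Z_2$-torsion.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is the case $O=N$ of Proposition \ref{count}.

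For (2), choose a diagram in which the $N$ strands through the disk are parallel. Inserting $k>0$ full twists adds $kN(N-1)$ positive crossings, and changes neither $n_-$ nor $O$. For large $k$ the lower bound in \eqref{jmin} is therefore positive. Then $K_k$ is nontrivial, and Proposition \ref{count} applies. For $k<0$ take mirror images, which preserves the existence of $\Z_2$-torsion.

Part (3) follows from (2), because the $(p,r)$-cables with $r$ in a fixed residue class modulo $p$ differ by full twists on $p$ parallel strands.
\end{proof}

\section{Conjectures}\label{Conj}

By Theorem \ref{torsion}, a counterexample to Shumakovitch's conjecture must be balanced. The trace argument cannot exclude such knots, since it only constrains the first moment of the quantum grading. By Proposition \ref{free}, the following statement would finish the proof for knots. The proofs of Theorem \ref{torsion} and Corollary \ref{onesign} use only freeness, so they establish it for unbalanced knots.

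\begin{conjecture}
If $K$ is a nontrivial knot, then $\Kh(K;\Q)$ is not free over $\A$.
\end{conjecture}

Our arguments use $L$ on one diagram at a time, and we have not shown that it is independent of the diagram. We expect this, and more.

\begin{conjecture}\
\begin{enumerate}
\item The operator induced by $L$ on $\Kh(K;\Q)$ is an invariant of the oriented knot $K$.
\item The operator $L$ is homotopic to a chain map with integer coefficients whose reduction modulo $2$ induces the differential $d_2$ of Szab\'o's spectral sequence.
\item The operator $L$ is the first of a sequence of operators $L_k$ on $\Kh(K;\Q)$, of bidegree $(2k,2k)$ for $k\geq1$, that satisfy the Witt relations $[L_k,L_l]=(k-l)L_{k+l}$.
\end{enumerate}
\end{conjecture}

The Main Lemma and the construction of $L$ apply to link diagrams as well. For a link, however, the sliding homotopies around a single component need not add up to zero, so \eqref{holonomy} changes. Some change is unavoidable: the positive Hopf link has no torsion, although its reduced homology lies in positive quantum gradings. We do not know the right form of Theorem \ref{torsion} for links.

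\end{document}
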